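# A short proof of Bavard's theorems on the ray graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavard proved that the ray graph of the plane minus a Cantor set is hyperbolic and unbounded, and that the mapping class group of this surface has infinitely many independent quasimorphisms. We give a short, direct proof. One surgery shows that unicorn paths are geodesic up to an additive error of 3, both for the graph metric and for a sequence of directed distances defined by signed crossings. The first case gives hyperbolicity. The second shows that the asymmetry of each directed distance is a quasimorphism. A count of crossings between straight segments gives a geodesic axis and the independence of these quasimorphisms.

## 1. Introduction

Let $K\subset S^2$ be a Cantor set and let $\infty\in S^2\setminus K$. Let $\Gamma$ be the orientation-preserving mapping class group of $\Sigma=S^2\setminus(K\cup\{\infty\})$. A *ray* is an isotopy class of simple arcs in $\Sigma$ from $\infty$ to a point of $K$. Calegari's *ray graph* $\mathcal R$ [Ca1] has the rays as vertices, with an edge between two rays that have representatives disjoint in $\Sigma$.

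A *quasimorphism* is a function $q:\Gamma\to\mathbb R$ whose *defect* $\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. Let $\widetilde Q(\Gamma)$ be the space of quasimorphisms modulo homomorphisms and bounded functions. It embeds in $H^2_b(\Gamma;\mathbb R)$ [Ca2].

**Theorem** (Bavard [Ba], apart from the constants).

- **(A)** $\mathcal R$ is connected and Gromov hyperbolic. In a triangle of geodesic edge paths, every vertex of one side is within distance $11$ of the union of the other two.
- **(B)** There are $h\in\Gamma$ and a ray $\alpha$ with $d_{\mathcal R}(h^i\alpha,h^j\alpha)=|i-j|$ for all $i,j\in\mathbb Z$. In particular, $\mathcal R$ has infinite diameter.
- **(C)** There are explicit quasimorphisms $q_1,q_2,\dots$ on $\Gamma$, each of defect at most $21$, that are linearly independent in $\widetilde Q(\Gamma)$.
- **(D)** Some element of $\Gamma$ acts loxodromically on $\mathcal R$ and has stable commutator length zero.

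### Previous proofs

Bavard proves (A) by adapting the unicorn argument of Hensel, Przytycki and Webb [HPW] to a graph of loops quasi-isometric to $\mathcal R$. That argument needs slimness of unicorn triangles, a lemma on subpaths, and a logarithmic estimate that is then improved to a constant. Aramayona, Fossas and Parlier [AFP] extended hyperbolicity and unboundedness to other surfaces. The shortest route I know combines slimness with the "guessing geodesics" criterion [MS, Bo], as in the recent paper [BV].

Bavard proves (B) and (D) by coding rays and following weighted graphs under infinite braids. For (C), she uses signed crossings to show that an axis cannot be coarsely reversed, constructs a second independent axis, and applies the Bestvina–Fujiwara theorem [BF]. Later proofs of (C) apply more generally but use more theory. They rely on the Gromov boundary of the loop graph [BW2, Ra], or on WWPD actions [Ra, HQR], together with a general existence theorem for quasimorphisms.

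### What is new

We define directed distances $d_0,d_1,d_2,\dots$, where $d_0$ extends the metric of $\mathcal R$. In one step of $d_k$, an arc may move to any arc that it crosses at most $k$ times, always positively. The main new point is Lemma 2: every unicorn $c$ of two arcs $a,b$ satisfies
$$d_k(a,c)+d_k(c,b)\le d_k(a,b)+3 .$$
Hyperbolicity follows in a few lines. So does the fact that
$$q_k(g)=d_k(\alpha,g\alpha)-d_k(g\alpha,\alpha)$$
is a quasimorphism. One further lemma, about straight segments, supplies all the lower bounds.

The proof uses no hyperbolicity criterion, subpath lemma, Morse lemma, Gromov boundary, or existence theorem for quasimorphisms. Its only inputs are standard facts about surfaces: geodesic representatives, the equivalence of all planar Cantor sets, and the classification of arcs on a sphere with four marked points.

Several ideas are borrowed. Unicorns and parts (i) and (ii) of Lemma 1 come from [HPW]. The use of signed crossings, of nested sets to bound distances, and of an element conjugate to its inverse in (D) comes from [Ba]. Subtracting two directed lengths is the idea behind Fujiwara's counting quasimorphisms [Fu]. The graph of rays and loops appears in [BW1], and projection to a subsurface containing $\infty$ is used in [AFP].

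## 2. Directed distances

A *loop* is an isotopy class of oriented simple arcs in $\Sigma$ from $\infty$ to $\infty$ with points of $K$ on both sides. An *arc* is a loop or a ray. Rays are oriented away from $\infty$.

Give $\Sigma$ a complete hyperbolic metric by gluing pairs of pants with cuffs of length $1$, with a cusp at $\infty$. We use the following standard facts (see [BW1, §2.3]). Every arc has a unique geodesic representative, and it is simple. The lifts to $\mathbb H^2$ of any representative have the same ideal endpoints as the corresponding lifts of the geodesic.

We identify arcs with their geodesics. A *crossing* of $(x,y)$ is a transverse intersection point. It is *positive* if the directions of $x$ and $y$, in this order, form a positive basis, and *negative* otherwise. An arc has no crossings with itself or with its reverse. Arcs are proper and do not cross deep in the cusp, so an initial segment of one arc crosses another arc finitely often.

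> **(F)** Any transverse simple representatives of $(x,y)$ have at least as many crossings of each sign as the geodesics have.

Indeed, crossings of the geodesics correspond to deck-group orbits of pairs of lifts with linked endpoints. The corresponding lifts of the representatives have the same endpoints, so they have a crossing of the same sign.

For $k\ge0$, write
$$x\to_k y\quad\text{if $(x,y)$ has at most $k$ crossings, all of them positive.}$$
By (F), this relation can be verified on any transverse representatives, and it is $\Gamma$-invariant.

Let $d_k(a,b)$ be the least $n$ for which there is a chain $a=x_0\to_k\cdots\to_k x_n=b$. Then $d=d_0$ is the metric of the graph $\mathcal X$ whose vertices are the arcs and whose edges join arcs that do not cross. Lemma 1 shows that $\mathcal X$ is connected. Each $d_k$ is $\Gamma$-invariant, satisfies the triangle inequality, and is at most $d$. The word "within" always refers to $d$.

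**The inclusion $\mathcal R\subset\mathcal X$ is isometric.** Suppose that a geodesic of $\mathcal X$ between two rays passes through a loop. The two neighbours of the loop on this geodesic cross each other, so they lie on the same side of it. Replace the loop by a ray on its other side. Repeating this gives a path of the same length in $\mathcal R$.

## 3. Unicorns are almost geodesic

A *unicorn* of $(a,b)$ is a union $c=a'\cup b'$ of initial segments of $a$ and $b$ that end at the same crossing, called the *corner*, and are otherwise disjoint. We orient it out along $b'$ and back along $a'$. It represents a loop, because geodesics bound no bigon, even one with a vertex at the cusp.

Let $P(a,b)$ consist of $a$, $b$ and the loops represented by unicorns of $(a,b)$. The sets $P(a,b)$ and $P(b,a)$ differ only in the orientations of loops. They therefore have the same $r$-neighbourhood for every $r\ge1$.

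**The surgery.** Let $c=a'\cup b'$ be a unicorn and let $x$ be any arc. Replace $x$ by a close parallel copy, on either side. The copy misses the corner, and it meets $a$ and $b$ only in crossings corresponding to those of $x$. This holds even if $x$ is $a$, $b$, or the reverse of one of them.

If the copy misses $a'$, let $e$ be the copy itself. Otherwise, let $e$ follow the copy until just before it first meets $a'$, and then return to $\infty$ alongside $a'$ without crossing it. In both cases:

> **(S)** $e$ represents an element of $P(a,x)$. It meets $c$ only where the copy of $x$ crosses $b'$ without having yet met $a'$. At each such point, $(e,c)$ has the same sign as $(x,b)$.

**Lemma 1.** *Let $a,b,x$ be arcs and let $c\in P(a,b)$.*

- *(i) $P(a,b)$ contains a path of $\mathcal X$ from $a$ to $b$.*
- *(ii) $c$ is within $1$ of $P(a,x)\cup P(b,x)$.*
- *(iii) If $x\to_k b$, then $e\to_k c$ for some $e\in P(a,x)$. The same holds with both arrows reversed.*

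*Proof.* (i) We may assume that $a$ and $b$ cross. Start with the unicorn $a'\cup b'$ whose corner is the first point of $b$ on $a$. It misses a parallel copy of $a$ on the side away from $b'$, so it is within $1$ of $a$.

Given any unicorn $a'\cup b'$, apply the surgery with $x=b$, taking the copy on the side away from $a'$ at the corner. By (S), the result is disjoint from the given unicorn. It represents either $b$ or a unicorn with a strictly shorter segment of $a$. Since $a'$ crosses $b$ finitely often, repeating this step leads to $b$.

Parts (ii) and (iii) are clear if $c=a$ or $c=b$. In (iii), take $e=a$ or $e=x$ respectively. So let $c=a'\cup b'$ be a unicorn.

(ii) After exchanging $a$ and $b$ if necessary, the copy of $x$ either misses $c$ or meets it first on $a'$. Then $e$ misses $c$ by (S).

(iii) By (S), the crossings of $(e,c)$ are among those of $(x,b)$, with the same signs. Apply (F). ∎

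**Lemma 2.** *For every $k\ge0$ and $c\in P(a,b)$,*
$$d_k(a,c)\le d_k(a,b),\qquad d_k(c,a)\le d_k(b,a),\tag{1}$$
$$d_k(a,c)+d_k(c,b)\le d_k(a,b)+3.\tag{2}$$

*Proof.* Let $a=x_0\to_k\cdots\to_k x_n=b$ be a shortest chain. If $n=0$, then $a=b=c$, so assume $n\ge1$.

Lemma 1(iii) gives $e\in P(a,x_{n-1})$ with $e\to_k c$. By induction on $n$ we have $d_k(a,e)\le n-1$, so $d_k(a,c)\le n$. The same induction with arrows reversed proves the second inequality in (1).

For (2), note that $c\in P(a,x_n)$. Let $i\ge1$ be least such that $c$ is within $1$ of $P(a,x_i)$. Then $c$ is also within $1$ of $P(b,x_{i-1})$. For $i>1$ this follows from Lemma 1(ii), and for $i=1$ it holds because $x_0=a$. Now (1) gives
$$d_k(a,c)\le d_k(a,x_i)+1\le i+1,\qquad d_k(c,b)\le 1+d_k(x_{i-1},b)\le n-i+2 .$$
Add these two inequalities. ∎

By (2) and the triangle inequality, if $c$ is within $r$ of $P(u,v)$, then
$$0\le d_k(u,c)+d_k(c,v)-d_k(u,v)\le 3+2r.\tag{3}$$

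**Proof of (A).** Let $[a,b]$ be a geodesic of $\mathcal X$. Call $c\in P(a,b)$ and a vertex $x\in[a,b]$ *partners* if $d(a,c)=d(a,x)$. Every $c$ has a partner by (1), and every $x$ has a partner by Lemma 1(i).

Partners also satisfy $d(b,x)=d(a,b)-d(a,c)\le d(b,c)$. Thus $d(u,x)\le d(u,c)$ for both $u=a$ and $u=b$. By Lemma 1(ii), $c$ is within $1$ of $P(u,x)$ for one of these choices. Then (3) gives
$$d(c,x)\le d(u,x)-d(u,c)+5\le5 .$$
So $P(a,b)$ and the vertex set of $[a,b]$ are at Hausdorff distance at most $5$. By Lemma 1(ii), geodesic triangles in $\mathcal X$ are $(5+1+5)$-slim. The same holds in the isometrically embedded subgraph $\mathcal R$. ∎

**Corollary 3.** *For any ray $\alpha$ and any $k$, the function $q_k(g)=d_k(\alpha,g\alpha)-d_k(g\alpha,\alpha)$ is a quasimorphism of defect at most $21$.*

*Proof.* Put $\Delta(u,v)=d_k(u,v)-d_k(v,u)$. Given arcs $a,b,x$, follow a path in $P(a,b)$ from $a$ to $b$, and let $c$ be its last vertex within $1$ of $P(a,x)$. By Lemma 1(ii), $c$ is within $2$ of $P(b,x)$.

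So (3) holds with $r=2$ for each of the pairs $(u,v)=(a,b),(b,x),(x,a)$, taken in either order. Subtracting the two orders gives
$$|\Delta(u,v)-\Delta(u,c)+\Delta(v,c)|\le7 .$$
When we sum over the three pairs, the terms involving $c$ cancel, leaving
$$|\Delta(a,b)+\Delta(b,x)+\Delta(x,a)|\le21 .$$
For $(a,b,x)=(\alpha,g\alpha,gh\alpha)$, the left side is $|q_k(g)+q_k(h)-q_k(gh)|$. ∎

## 4. A count of crossings

### The model

View $S^2$ as the quotient of $\mathbb R^2$ by the maps $z\mapsto\pm z+\lambda$ with $\lambda\in2\mathbb Z^2$, and let $\pi$ be the projection. The image of $\mathbb Z^2$ consists of four *marked points*:
$$\infty=\pi(0,0),\quad p_1=\pi(1,0),\quad p_2=\pi(0,1),\quad p_3=\pi(1,1).$$
All Cantor sets in the plane are equivalent under homeomorphisms of the plane. We may therefore take
$$K=\pi\big((\{1\}\times C)\cup(C\times\{1\})\big),$$
where $C$ is the middle-thirds Cantor set. Then $K$ lies in the interiors of the three disjoint discs $D_i$ of Euclidean radius $2/5$ about the points $p_i$. Choose the hyperbolic metric of §2 so that the circles $\partial D_i$ are cuffs.

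Let $\varphi:\mathbb R\to\mathbb R$ be the continuous function that equals $j$ on $[j-\frac25,j+\frac25]$ for each $j\in\mathbb Z$ and is affine in between. The maps
$$\sigma(s,t)=(-t,s),\qquad \tau(s,t)=(s+2\varphi(t),t)$$
descend to $S^2$. There $\sigma$ is an involution that preserves $K$ and permutes the $D_i$, and $\tau$ is a Dehn twist that fixes the $D_i$ pointwise. So both define elements of $\Gamma$. On $\mathbb Z^2$ both maps are linear, with $\tau(s,t)=(s+2t,t)$.

Let $\alpha$ be the ray $\pi([0,1]\times\{0\})$, which $\tau$ fixes. For $m\ge1$, put
$$h_m=\tau^{m+1}\sigma .$$
The ray $h_m^{-1}\alpha=\sigma\alpha=\pi(\{0\}\times[0,1])$ is disjoint from $\alpha$.

The ray $h_m\alpha$ is the image of the path $t\mapsto((2m+2)\varphi(t),t)$, for $0\le t\le1$. Perturb this path slightly, fixing its endpoints, so that its first coordinate strictly increases. It then meets the preimage of $\sigma\alpha$ exactly on the upward segments $s=2,4,\dots,2m$, crossing each from left to right. Hence
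$$\alpha\to_0h_m\alpha,\qquad h_m\alpha\to_m h_m^{-1}\alpha.\tag{4}$$

### Slopes

The *head* of an arc $x$ is its initial segment up to its first point in $\bigcup D_i$, or all of $x$ if there is no such point. Collapse each $D_i$ radially to $p_i$. The head becomes either a simple path from $\infty$ to some $p_i$, or a simple closed path at $\infty$ separating one $p_i$ from the other two.

We use the standard classification on a sphere with four marked points (see [FM, §2.2.5]). A path of the first kind is isotopic, relative to the marked points, to $\pi([0,v])$ for a primitive vector $v\in\mathbb Z^2$, unique up to sign. A path of the second kind is isotopic to one that runs out along such a segment, circles its endpoint and returns. That path lifts to $[0,2v]$ with a small detour around $v$. In both cases we call $v(x)=\pm v$ the *slope* of $x$.

Any representative of $x$ that forms no bigon with the circles $\partial D_i$ gives the same slope, because its lift to $\mathbb H^2$ crosses the same lifts of these circles in the same order. Since $\sigma$ and $\tau$ permute the circles,
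$$v(gx)=g\,v(x)\qquad\text{for } g\in\langle\sigma,\tau\rangle .$$

Let $U=\{(s,t)\in\mathbb Z^2:|s|\ge|t|\}$. Then
$$h_mU=\{(s,t)\in\mathbb Z^2:|s-(2m+2)t|\le|t|\}\subset U,$$
and $v(\alpha)=\pm(1,0)$ lies in $U\setminus h_mU$.

**Lemma 4.** *If $v(x)\notin U$ and $v(y)\in h_mU$, then $(x,y)$ has at least $m$ negative crossings.*

*Proof.* Represent the two slopes by $v=(v_1,v_2)$ and $w=(w_1,w_2)$ with $v_2,w_2\ge1$. The hypotheses give $v_1/v_2<1$ and $w_1/w_2\ge2m+1$.

Fix $i\in\{1,\dots,m\}$. The segment $(2i,0)+[0,v]$ lies strictly to the right of $[0,w]$ at height $0$, and strictly to its left at height $1$. So the two segments cross at a point outside $\mathbb Z^2$. The crossing is negative, since $\det(v,w)<0$. If a head is closed, double the corresponding segment and add the small detour. The two lines meet only once, so this creates no further crossing, and the four endpoints are distinct.

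These two paths are homotopic to lifts of the collapsed heads of $x$ and $y$, by homotopies that fix endpoints and otherwise avoid $\mathbb Z^2$. Such homotopies preserve the algebraic intersection number, which is $-1$. So the two lifts have a negative crossing.

As $i$ varies, we obtain negative crossings of $m$ different lifts of the head of $x$ with one lift of the head of $y$. Since $x$ and $y$ are simple, these project to $m$ different points. ∎

## 5. Proofs of (B), (C) and (D)

Fix $m\ge1$ and write $h=h_m$. The sets $U_j=h^jU$ decrease as $j\in\mathbb Z$ increases, and $v(h^j\alpha)\in U_j\setminus U_{j+1}$. Translating Lemma 4 by $h^j$ gives:

> **(∗)** If $(x,y)$ has fewer than $m$ negative crossings and $v(y)\in U_{j+1}$, then $v(x)\in U_j$.

Suppose that $\alpha=x_0,\dots,x_n=h^j\alpha$ is a sequence in which each pair $(x_{i-1},x_i)$ has fewer than $m$ negative crossings. Applying (∗) $n$ times gives $v(\alpha)\in U_{j-n}$, so $n\ge j$.

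The hypothesis holds if $x_{i-1}\to_kx_i$ for all $i$, whatever $k$ is. It also holds if $x_i\to_kx_{i-1}$ for all $i$ and $k<m$. Combining these lower bounds with the upper bounds from (4), we obtain for all $j\ge0$:
$$
\begin{aligned}
d_k(\alpha,h_m^j\alpha)&=j&&\text{for all }k,\\
d_k(h_m^j\alpha,\alpha)&=j&&\text{for }k<m,\\
d_m(h_m^{2j}\alpha,\alpha)&\le j .
\end{aligned}\tag{5}
$$

**Proof of (B).** Take $k=0$ in the first line of (5), and recall that $\mathcal R\subset\mathcal X$ is isometric. ∎

**Proof of (C).** Take the quasimorphisms $q_k$ of Corollary 3, based at the ray $\alpha$ of §4. By (5),
$$q_k(h_m^{2j})=0\quad(k<m),\qquad q_m(h_m^{2j})\ge j .$$
So any combination $q=\sum_{k=1}^m\lambda_kq_k$ with $\lambda_m\ne0$ is unbounded on the powers of $h_m$.

Suppose that $q$ is at bounded distance from a homomorphism $f:\Gamma\to\mathbb R$. Since $\tau$ fixes $\alpha$, the function $q$ vanishes on all powers of $\tau$, so $f(\tau)=0$. Since $\sigma^2=1$, also $f(\sigma)=0$. Thus $f(h_m)=0$, and $q$ is bounded on the powers of $h_m$. This is a contradiction. ∎

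**Proof of (D).** Put $h=\tau^2\sigma$, $h'=\tau^{-2}\sigma$ and $g=hh'=[\tau^2,\sigma]$. We have $\sigma g\sigma^{-1}=g^{-1}$. So $g^{2j}=[g^j,\sigma]$ is a single commutator for every $j$, and $\operatorname{scl}(g)=0$.

The reflection $(s,t)\mapsto(-s,t)$ preserves $U$ and takes $hU$ to $h'U$. The mirror image of the proof of Lemma 4 therefore shows that $x$ and $y$ cross whenever $v(x)\notin U$ and $v(y)\in h'U$. Hence, for arcs that do not cross, (∗) also holds for the sequence
$$U\supset hU\supset gU\supset ghU\supset g^2U\supset\cdots .$$
Since $v(g^j\alpha)\in g^jU$ and $v(\alpha)\notin hU$, we get $d(\alpha,g^j\alpha)\ge2j$. So $g$ is loxodromic. ∎

## References

- **[AFP]** J. Aramayona, A. Fossas, H. Parlier, *Arc and curve graphs for infinite-type surfaces*, Proc. Amer. Math. Soc. 145 (2017), 4995–5006.
- **[Ba]** J. Bavard, *Hyperbolicité du graphe des rayons et quasi-morphismes sur un gros groupe modulaire*, Geom. Topol. 20 (2016), 491–535.
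- **[BF]** M. Bestvina, K. Fujiwara, *Bounded cohomology of subgroups of mapping class groups*, Geom. Topol. 6 (2002), 69–89.
- **[Bo]** B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014), 269–280.
- **[BV]** A. Bar-Natan, Y. Verberne, *Hyperbolicity of big mapping class groups*, arXiv:2611.37535.
- **[BW1]** J. Bavard, A. Walker, *The Gromov boundary of the ray graph*, Trans. Amer. Math. Soc. 370 (2018), 7647–7678.
- **[BW2]** J. Bavard, A. Walker, *Two simultaneous actions of big mapping class groups*, arXiv:1806.10272.
- **[Ca1]** D. Calegari, *Big mapping class groups and dynamics*, blog post, Geometry and the Imagination, 2009.
- **[Ca2]** D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.
- **[FM]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[Fu]** K. Fujiwara, *The second bounded cohomology of a group acting on a Gromov-hyperbolic space*, Proc. London Math. Soc. 76 (1998), 70–94.
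- **[HPW]** S. Hensel, P. Przytycki, R. Webb, *1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs*, J. Eur. Math. Soc. 17 (2015), 755–762.
- **[HQR]** C. Horbez, Y. Qing, K. Rafi, *Big mapping class groups with hyperbolic actions: classification and applications*, arXiv:2005.00428.
- **[MS]** H. Masur, S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013), 1–62.
- **[Ra]** A. Rasmussen, *WWPD elements of big mapping class groups*, arXiv:1909.06680.
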